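\documentclass[10pt]{article}

\usepackage{amssymb,amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\Inv}{\mathscr{I}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Osc}{Osc}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\title{A direct proof of the minimality of balls for the perimeter with a competing nonlocal singular term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Mellet and Wu: for small mass, the difference between the perimeter and a singular nonlocal perimeter has volume constrained minimizers, and these are balls. An arbitrary set is compared directly with the ball by measuring the pairs of points in which the point nearer to the center lies outside the set and the farther one lies inside. Apart from the divergence theorem, the only result we quote is the classical quantitative isoperimetric inequality. No compactness argument, regularity theory or expansion around the sphere is used. The proof also removes the restriction $n\leq 7$ and the monotonicity of the kernel, and gives the optimal dependence of the mass threshold on the order of the singularity.
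\end{abstract}

\section{Introduction}
\subsection{Setting of the problem}
Let $n\geq 2$, $s\in(0,1)$, and let $K$ be a radially symmetric measurable kernel on $\R^n$ such that
\begin{equation}\label{eq:K}
0\leq K(z)\leq |z|^{-n-s}.
\end{equation}
For $\alpha>0$, we are interested in the sets of given volume which minimize
\begin{equation}\label{eq:J}
\J_\alpha(E):=P(E)-\alpha s(1-s)P_K(E),
\end{equation}
where $P$ is the perimeter in the sense of De Giorgi and
\begin{equation}\label{eq:PK}
P_K(E):=\int_{\R^n}\int_{\R^n}K(x-y)|\chi_E(x)-\chi_E(y)|\,dx\,dy=\int_{\R^n}K(z)\,|E\Delta(E+z)|\,dz .
\end{equation}
All sets $E$ in this paper have finite volume and finite perimeter. Then $P_K(E)$ is finite too, because $|E\Delta(E+z)|\leq\min\{|z|P(E),2|E|\}$. The choice $K(z)=|z|^{-n-s}$ gives the fractional perimeter $P_s$.

Mellet and Wu \cite{MW} derived \eqref{eq:J} from a model of cell motility. There the kernel varies with a parameter, so that estimates must be uniform over the class \eqref{eq:K}. For non-increasing kernels and small volume, they proved that a bounded minimizer exists and, if $n\leq7$, that it is a ball \cite[Theorems 2.1 and 2.2]{MW}. Their proof follows a scheme developed for the liquid drop model \cite{KM,FFMMM}. Starting from the quantitative isoperimetric inequality, it truncates a minimizing sequence, establishes density estimates for the limit, and applies the regularity theory of \cite{Tamanini} to write the boundary as a small $C^1$ graph over a sphere. It ends with Fuglede's estimate \cite{Fuglede} and a second order expansion of $P_K$. The case $P_K=P_s$ had been treated along similar lines by Di Castro, Novaga, Ruffini and Valdinoci \cite{DNRV}.

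For $P_K=P_s$ there is now a second proof. Frank, Ivanisvili, Lin, Yang, Yang, Yuan and Zhang \cite[Theorem 1.2]{Frank} bound the fractional isoperimetric deficit by an explicit multiple of the classical one, and thereby solve a problem of Maz'ya. They slice polyhedral sets by lines, solve a matching problem for the endpoints of each slice at every scale, and combine a majorization argument with a one-dimensional comparison inequality. That proof uses neither regularity theory nor the quantitative isoperimetric inequality.

The proof given here covers the whole class \eqref{eq:K} and consists of three short estimates. Of the tools used in \cite{MW}, it keeps only the quantitative isoperimetric inequality. It does not recover the explicit constant of \cite{Frank}.

\subsection{Motivation and related functionals}\label{sec:related}
A ball centered at the origin contains, together with a point $y$, every point $x$ with $|x|<|y|$. This suggests looking at the pairs for which a set $E$ violates this rule:
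$$
\Inv(E):=\{(x,y)\in\R^n\times\R^n\,;\ |x|<|y|,\ x\notin E,\ y\in E\}.
$$
We call them \emph{inverted pairs}. For $r>0$ we measure the short ones by
$$
I_r(E):=\iint_{\Inv(E)}\chi_{\{|x-y|<r\}}\,dx\,dy .
$$
A local way to measure the distance to a centered ball is the oscillation of the outer normal $\nu_E$ on the reduced boundary, introduced by Fusco and Julin \cite{FJ}:
\begin{equation}\label{eq:osc}
\Osc(E):=\int_{\partial^*E}\Big(1-\nu_E\cdot\frac{x}{|x|}\Big)\,d\Hn=P(E)-\int_E\frac{n-1}{|x|}\,dx .
\end{equation}
(For the second equality, apply the divergence theorem to $x/\sqrt{|x|^2+\eps^2}$ and let $\eps\to0$.)

Our main observation is the inequality $I_r(E)\leq Cr^{n+1}\Osc(E)$, which we use twice. First, $P_K(E)$ can exceed its value on the ball only through inverted pairs, so the excess is controlled by $\Osc(E)$. Second, the same inequality at one small scale $r$ shows that $\Osc(E)$ is controlled by the isoperimetric deficit, after a translation.

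Several ideas in this plan come from earlier work. Passing through $\Osc(E)$ is the strategy of Julin \cite{Julin} for the Coulomb energy. The identity \eqref{eq:calib}, which isolates the inverted pairs, is the nonlocal calibration of Cabr\'e \cite{Cabre} (see also Pagliari \cite{Pagliari}) for the foliation by concentric spheres. The bound of $\Osc(E)$ by the deficit is the theorem of \cite{FJ}, proved there with regularity theory. Hensel and Laux \cite{HL} obtained it without regularity theory, by graph approximation and spherical harmonics. We do not quote this bound but prove it in Section \ref{sec:osc}. The first step of that proof is a form of the relative energy identity of \cite{HL}.

\section{Main results}\label{sec:main}
Given $m>0$, let $r_0$ be defined by $|B_{r_0}|=m$ and consider the problem
\begin{equation}\label{eq:min}
\inf\{\J_\alpha(E)\,;\ |E|=m\}.
\end{equation}

\begin{theorem}\label{thm:ball}
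Let $n\geq2$. There is a constant $\gamma_0>0$, depending only on $n$, with the following property. If $s\in(0,1)$, if $K$ is radially symmetric and satisfies \eqref{eq:K}, and if
\begin{equation}\label{eq:small}
s\,\alpha\,m^{\frac{1-s}{n}}\leq\gamma_0,
\end{equation}
then every set $E$ with $|E|=m$ satisfies
\begin{equation}\label{eq:gap}
\J_\alpha(E)-\J_\alpha(B_{r_0})\geq\frac12\big(P(E)-P(B_{r_0})\big).
\end{equation}
In particular, the infimum \eqref{eq:min} is attained, and the minimizers are exactly the balls of volume $m$ (up to null sets).
\end{theorem}

Since $s<1$, condition \eqref{eq:small} holds whenever $\alpha\,m^{\frac{1-s}{n}}\leq\gamma_0$. Theorem \ref{thm:ball} therefore contains both Theorem 2.1 and Theorem 2.2 of \cite{MW}. (The results of \cite{MW} on large masses are not discussed here.) It follows from a comparison of deficits which involves no smallness assumption:

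\begin{theorem}\label{thm:deficit}
Let $n\geq2$, $s\in(0,1)$, and let $K$ be radially symmetric and satisfy \eqref{eq:K}. There is a constant $C_0$, depending only on $n$, such that every set $E$ with $|E|=m$ satisfies
\begin{equation}\label{eq:deficit}
P_K(E)-P_K(B_{r_0})\leq\frac{C_0}{1-s}\,m^{\frac{1-s}{n}}\big(P(E)-P(B_{r_0})\big).
\end{equation}
\end{theorem}

We will use the quantitative isoperimetric inequality of Fusco, Maggi and Pratelli \cite[Theorem 1.1]{FMP}, with its sharp exponent (see \cite{FiMP} for a proof by mass transportation): \emph{there is a constant $C$ depending only on $n$ such that, whenever $|E|=|B_1|$,}
\begin{equation}\label{eq:FMP}
\min_{x_0\in\R^n}|E\Delta B_1(x_0)|^2\leq C\big(P(E)-P(B_1)\big).
\end{equation}
The left hand side of \eqref{eq:FMP} is far too small to control that of \eqref{eq:deficit}. For example, moving a ball of radius $\eps$ from the center of $B_1$ to a distant point increases $P_s$ by an amount of order $\eps^{n-s}$, while $|E\Delta B_1|^2$ is of order $\eps^{2n}$. The inverted pairs serve to close this gap.

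\begin{remark}
The dependence on $s$ in \eqref{eq:small} is optimal. Take $P_K=P_s$. As observed in \cite[Section 6.2]{MW}, two distant balls of volume $m/2$ have less energy than $B_{r_0}$ as soon as
$$
\alpha\, r_0^{1-s}\,(2^{s/n}-1)\,s(1-s)P_s(B_1)>(2^{1/n}-1)P(B_1).
$$
We have $2^{s/n}-1\geq s\ln 2/n$, and \eqref{eq:PK} shows that $s(1-s)P_s(B_1)$ is bounded below uniformly in $s$. So this happens once $s\,\alpha\,m^{\frac{1-s}{n}}$ exceeds a constant depending only on $n$.
\end{remark}

\noindent{\bf Notation:} $B_r(x)$ is the open ball of center $x$ and radius $r$, $B_r=B_r(0)$, and $t_+=\max\{t,0\}$. The letters $c$ and $C$ stand for positive constants which depend only on $n$ and may change from line to line.

\medskip

\noindent{\bf Outline of the rest of the paper:} In Section \ref{sec:proof} we reduce both theorems to two propositions in which the kernel does not appear. These are proved in Sections \ref{sec:pairs} and \ref{sec:osc}.

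\section{Proof of Theorems \ref{thm:ball} and \ref{thm:deficit}}\label{sec:proof}
The two geometric estimates announced in Section \ref{sec:related} are the following.

\begin{proposition}\label{prop:pairs}
For every set $E$ and every $r>0$,
$$
I_r(E)\leq C\,r^{n+1}\Osc(E).
$$
\end{proposition}

\begin{proposition}\label{prop:osc}
If $|E|=|B_1|$, then
$$
\Osc(E)\leq4\big(P(E)-P(B_1)\big)+C\,|E\Delta B_1|^2 .
$$
\end{proposition}

The kernel enters through the next lemma. Its right hand side increases with the kernel, which is why the upper bound \eqref{eq:K} is all we need.

\begin{lemma}\label{lem:calib}
Let $L\in L^1(\R^n)$ be nonnegative and radially symmetric. If $|E|=|B_1|$, then
$$
P_L(E)-P_L(B_1)\leq4\iint_{\Inv(E)}L(x-y)\,dx\,dy .
$$
\end{lemma}

\begin{proof}
Multiply the identity
$$
|\chi_E(x)-\chi_E(y)|=\chi_E(x)-\chi_E(y)+2\chi_{E^c}(x)\chi_E(y)
$$
by $2L(x-y)$ and integrate over $\{|x|<|y|\}$. By symmetry in $x$ and $y$, this gives
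\begin{equation}\label{eq:calib}
P_L(E)=2\int_EH(x)\,dx+4\iint_{\Inv(E)}L(x-y)\,dx\,dy,
\end{equation}
where
$$
H(x):=\int_{|y|>|x|}L(x-y)\,dy-\int_{|y|<|x|}L(x-y)\,dy=\int_{\R^n}L-2\int_{B_{|x|}(x)}L .
$$
The function $H$ is radial. It is non-increasing in $|x|$, since for a unit vector $e$ the balls $B_t(te)$ increase with $t$. As $|E\setminus B_1|=|B_1\setminus E|$, we get $\int_EH\leq\int_{B_1}H$. Finally $\Inv(B_1)$ is empty, so \eqref{eq:calib} applied to $B_1$ reads $P_L(B_1)=2\int_{B_1}H$.
\end{proof}

We postpone the proofs of the two propositions and first deduce the theorems.

\begin{proof}[Proof of Theorem \ref{thm:deficit}]
The kernel $\widetilde K(z)=r_0^{n+s}K(r_0z)$ also satisfies \eqref{eq:K}, and $P_K(r_0F)=r_0^{n-s}P_{\widetilde K}(F)$ while $P(r_0F)=r_0^{n-1}P(F)$. Since $r_0^{1-s}\leq Cm^{\frac{1-s}{n}}$, it is enough to treat the case $r_0=1$. We translate $E$ so that the minimum in \eqref{eq:FMP} is attained at $x_0=0$. Proposition \ref{prop:osc} then gives
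\begin{equation}\label{eq:FJ}
\Osc(E)\leq C\big(P(E)-P(B_1)\big).
\end{equation}

For $|z|\geq2$ we have $|E\Delta(E+z)|\leq2|B_1|=|B_1\Delta(B_1+z)|$. By \eqref{eq:PK}, these values of $z$ give a nonpositive contribution to $P_K(E)-P_K(B_1)$. For the others, we apply Lemma \ref{lem:calib} to $L=K\chi_{\{\eps<|z|<2\}}$ and let $\eps\to0$. Using \eqref{eq:K}, the decomposition into the ranges $2^{-j}\leq|x-y|<2^{1-j}$, and Proposition \ref{prop:pairs}, we find
\begin{align*}
P_K(E)-P_K(B_1)&\leq4\iint_{\Inv(E)}\frac{\chi_{\{|x-y|<2\}}}{|x-y|^{n+s}}\,dx\,dy
\leq4\sum_{j\geq0}2^{j(n+s)}I_{2^{1-j}}(E)\\
&\leq C\Osc(E)\sum_{j\geq0}2^{-j(1-s)}\leq\frac{C}{1-s}\Osc(E).
\end{align*}
Together with \eqref{eq:FJ}, this proves \eqref{eq:deficit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
By Theorem \ref{thm:deficit},
$$
\J_\alpha(E)-\J_\alpha(B_{r_0})\geq\big(1-C_0\,s\,\alpha\,m^{\frac{1-s}{n}}\big)\big(P(E)-P(B_{r_0})\big).
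$$
By \eqref{eq:FMP}, the last factor is nonnegative and vanishes only if $E$ is a ball. The theorem follows with $\gamma_0=1/(2C_0)$.
\end{proof}

\section{Proof of Proposition \ref{prop:pairs}}\label{sec:pairs}
Let $f\in C^1(\R^n)$. We denote the radial derivative of $f$ and the length of its tangential gradient by
$$
p(z)=\nabla f(z)\cdot\frac{z}{|z|},\qquad q(z)=\sqrt{|\nabla f(z)|^2-p(z)^2}.
$$
We will show that
\begin{equation}\label{eq:smooth}
T:=\iint_{|x|<|y|,\ |x-y|<r}\big(f(y)-f(x)\big)_+\,dx\,dy\leq C\,r^{n+1}\int_{\R^n}\big(|\nabla f|+p\big)\,dz .
\end{equation}
This implies the proposition. Indeed, if $f$ is a mollification of $\chi_E$, then $\int|\nabla f|\leq P(E)$, and an integration by parts gives $\int p=-\int\frac{n-1}{|z|}f$. As $f\to\chi_E$ in $L^1$ with $0\leq f\leq1$, the last integral tends to $-\int_E\frac{n-1}{|z|}$ and $T$ tends to $I_r(E)$. It then suffices to recall \eqref{eq:osc}.

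\medskip

To prove \eqref{eq:smooth}, we join $x$ to $y$ by a spiral along which the distance to the origin increases. Write
$$
x=a\xi,\qquad y=(a+\tau)\eta,\qquad a,\tau>0,\quad \xi,\eta\in\partial B_1,
$$
so that $dx\,dy=a^{n-1}(a+\tau)^{n-1}\,da\,d\tau\,d\xi\,d\eta$. Outside a null set, the angle $\varphi$ between $\xi$ and $\eta$ lies in $(0,\pi)$. Let $(\xi_t)_{0\leq t\leq1}$ be the shortest arc from $\xi$ to $\eta$ on $\partial B_1$, with constant speed $\varphi$, and set
$$
z_t=(a+t\tau)\,\xi_t,\qquad\sigma=(a+\tau)\,\varphi .
$$
The velocity of $z_t$ has radial component $\tau$, and its tangential component has length $(a+t\tau)\varphi\leq\sigma$. Hence
\begin{equation}\label{eq:path}
\big(f(y)-f(x)\big)_+\leq\int_0^1\big(\tau p(z_t)+\sigma q(z_t)\big)_+\,dt .
\end{equation}
If $|x-y|<r$, then $\tau<r$ and
$$
\sigma\leq\frac\pi2(a+\tau)|\eta-\xi|=\frac\pi2|y-x-\tau\xi|<\pi r .
$$
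So $(\tau,\sigma)$ belongs to the quarter disc $Q=\{\tau>0,\ \sigma>0,\ \tau^2+\sigma^2<16r^2\}$.

Next we integrate \eqref{eq:path} over all pairs with $(\tau,\sigma)\in Q$. Fix $t$. If $\xi$ and $\eta$ are rotated together, then $\zeta=\xi_t$ undergoes the same rotation and $\varphi$ does not change. The image of $d\xi\,d\eta$ under $(\xi,\eta)\mapsto(\zeta,\varphi)$ is thus uniform in $\zeta$, and it equals $C\sin^{n-2}\varphi\,d\zeta\,d\varphi$. For fixed $a$ and $\tau$, we change variables from $\varphi$ to $\sigma$ and use
$$
a^{n-1}(a+\tau)^{n-1}\sin^{n-2}\varphi\,d\varphi\leq a^{n-1}\sigma^{n-2}\,d\sigma\leq(a+t\tau)^{n-1}(4r)^{n-2}\,d\sigma .
$$
For fixed $t$, $\tau$ and $\sigma$, the measure $(a+t\tau)^{n-1}\,da\,d\zeta$ is the Lebesgue measure in the variable $z=(a+t\tau)\zeta$, restricted to $|z|>t\tau$. We obtain
\begin{equation}\label{eq:T}
T\leq C\,r^{n-2}\int_{\R^n}\iint_Q\big(\tau p(z)+\sigma q(z)\big)_+\,d\tau\,d\sigma\,dz .
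\end{equation}
Finally, we enlarge $Q$ to a half disc and use polar coordinates. Since $u_+=\frac12(|u|+u)$,
$$
\iint_Q(\tau p+\sigma q)_+\,d\tau\,d\sigma\leq\frac{(4r)^3}{3}\int_{-\pi/2}^{\pi/2}(p\cos\theta+q\sin\theta)_+\,d\theta=\frac{(4r)^3}{3}\Big(\sqrt{p^2+q^2}+p\Big).
$$
Inserting this in \eqref{eq:T} gives \eqref{eq:smooth}. \qed

\section{Proof of Proposition \ref{prop:osc}}\label{sec:osc}
Let $d(z)=\big||z|-1\big|$ be the distance to the unit sphere, and set
$$
M:=\int_{E\Delta B_1}\min\{d(z),1\}\,dz .
$$
We first bound $\Osc(E)$ in terms of $M$, and then $M$ in terms of inverted pairs.

Consider the vector field $X(x)=\frac{2x}{1+|x|^2}$. It has the direction of $x$ and length at most $1$. Hence $\big|2X-\frac{x}{|x|}\big|\leq1$, which implies
$$
1-\nu_E\cdot\frac{x}{|x|}\leq2\,(1-\nu_E\cdot X).
$$
On $\partial B_1$ we have $X(x)=x$ and $\dive X=n-1$. In particular $\int_{B_1}\dive X=P(B_1)$. As $\dive X$ is bounded and Lipschitz, we also have $|\dive X-(n-1)|\leq C\min\{d,1\}$. The divergence theorem and the equality $|E|=|B_1|$ now give
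\begin{align}
\frac12\Osc(E)&\leq P(E)-\int_E\dive X\,dx\nonumber\\
&=P(E)-P(B_1)+\int_{\R^n}(\chi_{B_1}-\chi_E)\big(\dive X-(n-1)\big)\,dx\nonumber\\
&\leq P(E)-P(B_1)+CM .\label{eq:oscM}
\end{align}

To estimate $M$, fix $r\in(0,1)$ and define, for $|z|\neq0,1$,
$$
A(z):=\{w\in B_r(z)\,;\ |w|\mbox{ lies strictly between $|z|$ and }1\}.
$$
Setting $h=\min\{d(z),r\}$, we claim that
\begin{equation}\label{eq:A}
|A(z)|\geq c\,r^{n-1}h\geq c\,r^n\min\{d(z),1\}.
\end{equation}
Indeed, let $\rho$ lie between $|z|$ and $1$, with $h/4<\big|\rho-|z|\big|<h/2$. Then $A(z)$ contains the spherical cap $\partial B_\rho\cap B_{r/2}(\rho z/|z|)$. Moreover $\rho\geq r/4$, because $\rho>1$ if $|z|>1$, and $\rho\geq|z|+\frac14\min\{1-|z|,r\}$ if $|z|<1$. So the cap has area at least $c\,r^{n-1}$, and \eqref{eq:A} follows by integrating in $\rho$.

Now let $z\in E\Delta B_1$ and $w\in A(z)$, and suppose that $w\notin E\Delta B_1$. There are two cases:
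\begin{itemize}
\item If $z\in E\setminus B_1$, then $1<|w|<|z|$ and $w\notin E$, so $(w,z)$ is an inverted pair of points outside $B_1$.
\item If $z\in B_1\setminus E$, then $|z|<|w|<1$ and $w\in E$, so $(z,w)$ is an inverted pair of points inside $B_1$.
\end{itemize}
In both cases $|z-w|<r$, so these pairs have total measure at most $I_r(E)$. The remaining pairs have both points in $E\Delta B_1$. By \eqref{eq:A} and Proposition \ref{prop:pairs},
$$
c\,r^nM\leq\int_{E\Delta B_1}|A(z)|\,dz\leq I_r(E)+|E\Delta B_1|^2\leq C\,r^{n+1}\Osc(E)+|E\Delta B_1|^2 .
$$
Going back to \eqref{eq:oscM}, we arrive at
$$
\frac12\Osc(E)\leq P(E)-P(B_1)+C\,r\Osc(E)+C\,r^{-n}|E\Delta B_1|^2 .
$$
We choose $r$, depending only on $n$, so that $Cr\leq\frac14$. Since $\Osc(E)\leq P(E)<\infty$, the term $Cr\Osc(E)$ can be absorbed into the left hand side, and the proposition follows. \qed

\end{document}
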